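\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,theorem}
\theorembodyfont{\rm}
\theoremstyle{change}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{notn}[thm]{Notation}
\newtheorem{defn}[thm]{Definition}
\newtheorem{note}[thm]{Note}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\La}{\Lambda}
\newcommand{\OO}{\mathcal O}
\newcommand{\pp}{\mathfrak p}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\coker}{\mathrm{coker}\,}
\newcommand{\pf}{\noindent{\it Proof.} }

\begin{document}

\begin{center}
{\bf S-EQUIVALENCE OF SEIFERT MATRICES IS DECIDABLE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We give a complete invariant of S-equivalence for square matrices over a principal ideal domain, and an algorithm that decides S-equivalence over the integers. This solves the isotopy problem for simple knots of odd dimension at least three.
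\end{abstract}

\section{Introduction}

Let $V$ be a square matrix, possibly empty, over a principal ideal domain $R$. The {\em enlargements} of $V$ are the matrices
\begin{equation}\label{enl}
\begin{pmatrix} V&\xi&0\\ 0&0&1\\ 0&0&0\end{pmatrix},\qquad
\begin{pmatrix} V&0&0\\ \xi^\top&0&0\\ 0&1&0\end{pmatrix},
\end{equation}
where $\xi$ is any column over $R$. Enlargements and congruences $V\mapsto g^\top Vg$, with $g$ invertible over $R$, generate the relation of {\em S-equivalence}, written $V\sim W$. The Seifert matrices of an oriented knot or link all lie in one S-equivalence class over $\Z$ (\cite{Mu}, \cite{Le}). This class determines the Alexander module, the Blanchfield pairing and the signatures. Our purpose is to show that there is an algorithm which decides whether two square integer matrices are S-equivalent.

Some cases are known. Every Seifert matrix of a knot is S-equivalent to one with non-zero determinant. For two such matrices, congruence over $\Z$ is sufficient for S-equivalence and congruence over $\Z[1/\det V]$ is necessary (see \cite{Le}, \cite{Tr}). These two conditions are orbit problems of the kind solved by F. Grunewald and D. Segal \cite{GS1}, \cite{GS2}. H. Trotter \cite{Tr} showed that S-equivalence coincides with integral congruence when $|\det V|$ is $1$ or a prime. For knots of genus one there is a criterion in terms of Gauss composition; see \cite{AFMW} and the work of Bandes and Miller discussed there. A related problem in which no bilinear form is present, that of shift equivalence, was solved by K. Kim and F. Roush \cite{KR}. As far as we know, no general decision procedure for S-equivalence has been available, even for knots.

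For links there is a prior difficulty. Trotter \cite{Tr} proved that the Blanchfield pairing of a knot determines its S-equivalence class (see also \cite{Ra2}). P. Keef \cite{Ke} obtained the corresponding result when $R$ is a field, and when $R$ is a principal ideal domain and $\det(tV-V^\top)$ has content 1. But the Alexander polynomial of a link may be imprimitive, or zero. Nor can one pass to a matrix with non-zero determinant: a matrix with even entries, for instance, is never congruent over $\Z$ to an enlargement. We impose no condition on our matrices.

Our method is to attach to the pair $V,W$ a ring with involution, and to let this ring act separately on the kernel and on the torsion of the cokernel of a matrix pencil. Up to finite error, what acts trivially is nilpotent, and what remains is a question about classical groups over global fields.

Section 2 fixes notation and states the results we quote. Section 3 contains some cancellation lemmas.

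Section 4 shows (Theorem \ref{stable}) that $V\sim W$ if and only if the pencils $V-tV^\top$ and $W-tW^\top$ are stably congruent over $\La=R[t,t^{-1}]$. The proof is a hermitian version of G. Higman's linearization \cite{Hi}.

In section 5 we remove the stabilization. Theorem \ref{class} states that the complex
$$
\La^n\xrightarrow{\ V-tV^\top\ }\La^n,
$$
taken up to homotopy equivalences compatible with its self-duality, is a complete invariant of S-equivalence. We adapt here the gluing of forms with isomorphic boundaries, due to C. T. C. Wall \cite{Wa} and A. Ranicki \cite{Ra1}. In particular (Theorem \ref{blanch}), the Blanchfield pairing is a complete invariant whenever the Alexander polynomial is not zero, whatever its content.

From section 6 on we take $R=\Z$. There we study the ring $E$ of homotopy endomorphisms of the sum of two such complexes, and map it to a product $B$ of orders in matrix algebras (Theorem \ref{struct}). Section 7 shows that the obstruction to lifting an isometry from $B$ to $E$ is detected in a finite quotient. The reduction of hermitian forms modulo the radical of an endomorphism ring is a technique of \cite{QSS}, used for finiteness theorems in \cite{BKW}. For a bilinear form over a field, the separation of the singular part from the regular part by an action on canonical subquotients with unipotent kernel is carried out in \cite{Sz}.

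Section 8 decides which congruence classes of $B$ contain an isometry, mainly by the strong approximation method of Eichler and Kneser. Function fields occur as well as number fields, since the pencil may drop rank modulo a prime.

Section 9 proves the main result (Theorem \ref{main}) and draws its topological consequences. A. Nabutovsky and S. Weinberger showed that the isotopy problem for $n$-knots in $S^{n+2}$ is unsolvable if $n\geq3$ \cite{NW1}, and their positive results on embeddings \cite{NW2} exclude codimension two. Through J. Levine's classification \cite{Le} we obtain a solution for all simple knots of odd dimension $n\geq 3$ (Theorem \ref{top}).

\section{Generalities}

It is convenient to put $s=-t$. Thus $\La=R[s,s^{-1}]$, with the $R$-linear involution $\bar s=s^{-1}$. The conjugate transpose of a matrix $X$ is written $X^*$. A column over $R$ is {\em unimodular} if its entries generate $R$.

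\begin{defn}
Let $u=\pm s^i$. A square matrix $P$ over $\La$ is {\em $u$-hermitian} if $P=uP^*$. We write $P\cong Q$ if $P=g^*Qg$ for some $g$ invertible over $\La$.
\end{defn}

\begin{notn}
For a square matrix $V$ over $R$ we set
$$
P_V=V+sV^\top,\qquad \HH=\begin{pmatrix}0&s\\1&0\end{pmatrix}.
$$
Both are $s$-hermitian, and $\HH$ is itself of the form $P_V$. The block sum of $k$ copies of $\HH$ is $\HH^k$.
\end{notn}

If $P$ is $s$-hermitian and $P_-$ is the sum of its terms of degree $\leq0$ in $s$, then
\begin{equation}\label{even}
P=P_-+sP_-^*.
\end{equation}

We shall use the following known results.

\medskip

(F1) Finitely generated projective $\La$-modules are free \cite{Sw}. Since $\La$ is noetherian of global dimension at most 2, the kernel of any matrix over $\La$ is therefore free.

(F2) Given defining equations for an algebraic $\Q$-group $G\subseteq\GL_m$ and a rational representation of $G$, one can decide whether two rational vectors lie in the same $G(\Z)$-orbit, and one can compute a finite generating set of $G(\Z)$ \cite[Algorithms A and B]{GS1}.

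(F3) Non-degenerate hermitian forms relative to a quadratic extension $K/F$ of number fields are classified by their rank, their determinant modulo norms, and their signatures at the real places of $F$ that do not split in $K$ \cite{La}.

(F4) Let $G$ be a simply connected, absolutely almost simple group over a global field $F$. Let $\Omega$ be a finite set of places such that $G(F_v)$ is non-compact for some $v\in\Omega$. Then $G(F)$ is dense in the restricted product of the $G(F_v)$, $v\notin\Omega$ (\cite[Theorem 7.12]{PR}, \cite{Pr}).

(F5) One can solve linear systems over $\Z[s,s^{-1}]$ and compute generators for their modules of homogeneous solutions. Hence one can compute presentations and test membership in finitely generated modules \cite{BCM}. In a ring of $\Omega$-integers of a number field one can factor ideals, decide whether an ideal is principal and find a generator, and compute the unit group \cite{Co}. The same tasks are trivial in $\mathbb F_p[s,s^{-1}]$.

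\section{Lemmata}

\begin{lem}\label{hyp}
Let $G\in\GL_k(\La)$. An $s$-hermitian matrix of the shape
$$
\begin{pmatrix}0&0&sG^*\\0&Q&*\\G&*&*\end{pmatrix}
$$
is congruent to $Q\oplus\HH^k$. In particular, $P_W\cong P_V\oplus\HH$ if $W$ is an enlargement of $V$.
\end{lem}

\pf A change of the first block of basis vectors makes $G=1$. Adding combinations of these vectors to the second block clears positions $(3,2)$ and $(2,3)$. Adding combinations of them to the third block changes position $(3,3)$ by $C+sC^*$, with $C$ arbitrary. By (\ref{even}) this position can be cleared too.

\begin{lem}\label{red}
Let $V\in M_n(R)$ and $x\in R^n$. Suppose that one of $Vx$, $V^\top x$ is zero and that the other, say $w$, is unimodular. Then $V$ is congruent to an enlargement of a matrix of the form it induces on $\{z\in R^n\mid w^\top z=0\}/Rx$.
\end{lem}

\pf By transposing we may assume $V^\top x=0$ and $w=Vx$. Then $x$ is unimodular and $w^\top x=0$. Choose a basis $z_1,\dots,z_{n-2},y,x$ with $w^\top z_i=0$ and $w^\top y=1$. Replace $z_i$ by $z_i-(y^\top Vz_i)x$ and $y$ by $y-(y^\top Vy)x$. The resulting Gram matrix has the first shape in (\ref{enl}).

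\begin{lem}\label{unit}
If $P_X$ is invertible over $\La$, then $V\oplus X\sim V$ for every $V$.
\end{lem}

\pf Let $X$ have size $n>0$. The coefficients of $s^0$ and $s^n$ in the monomial $\det P_X$ both equal $\det X$, so $\det X=0$. Take a unimodular $x$ with $Xx=0$. Setting $s=1$ shows that $X+X^\top$ is invertible, so $X^\top x$ is unimodular. By Lemma \ref{red}, $X$ is congruent to an enlargement of some $X_0$, whence $V\oplus X\sim V\oplus X_0$. By Lemma \ref{hyp}, $P_{X_0}$ is invertible, and induction applies.

\begin{lem}\label{cancel}
Let $X$ be a bilinear form on a sum $N\oplus L\oplus N'$ of free $R$-modules of finite rank. Suppose that $N$ is orthogonal on both sides to $N\oplus L$, and that the block of $P_X$ with rows in $N'$ and columns in $N$ is invertible over $\La$. Then $X\sim X|_L$.
\end{lem}

\pf We use induction on the rank of $N$, which we may assume positive. Write the block as $A+sB$. For $x\in N$ we have $Xx=(0,0,Ax)$ and $X^\top x=(0,0,Bx)$. As $\det(A+sB)$ is a monomial, $\det A\det B=0$. Choose a unimodular $x\in N$ such that one of $Ax,Bx$ is zero. The other one is $w=(A+B)x$, which is unimodular.

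Lemma \ref{red} replaces $X$ by the induced form on $N/Rx\oplus L\oplus N''$, where $N''$ is the kernel of $w^\top$ in $N'$. In bases adapted to $Rx$ and $N''$ the matrix $A+sB$ is block triangular, and one of its diagonal blocks pairs $N''$ with $N/Rx$. That block is invertible, so the hypotheses persist.

\section{S-equivalence as stable congruence}

Fix $n\geq0$ and $d\geq1$, and let $M=(R^n)^{d+1}$, with blocks numbered $0,\dots,d$. A subscript $\La$ denotes extension of scalars. We have a split exact sequence
$$
0\to\La^n\xrightarrow{\ j\ }M_\La\xrightarrow{\ G\ }\La^{nd}\to0,
$$
where
$$
jx=(x,sx,\dots,s^dx),\qquad G(x_0,\dots,x_d)=(x_{a+1}-sx_a)_{0\leq a<d}.
$$
Write $G=G_0+sG_1$ with $G_0,G_1$ over $R$. For the matrix $Y$ of a bilinear form on $M$ put
$$
\widehat Y=\begin{pmatrix}Y&G_1^\top\\G_0&0\end{pmatrix},\quad\text{so that}\quad
P_{\widehat Y}=\begin{pmatrix}P_Y&sG^*\\G&0\end{pmatrix}.
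$$

\begin{lem}\label{lin}
(a) We have $P_{\widehat Y}\cong j^*P_Yj\oplus\HH^{nd}$. Every $s$-hermitian matrix of size $n$ equals $j^*P_Yj$ for some $d$ and $Y$.

(b) The congruence class of $\widehat Y$ over $R$ depends only on $d$ and the matrix $j^*P_Yj$.

(c) Let $V\in M_n(R)$, and let $\alpha:M\to R^n$ be $R$-linear with $\alpha j\in\GL_n(\La)$. If $Y=\alpha^\top V\alpha$ then $\widehat Y\sim V$.
\end{lem}

\pf (a) Under $P_{\widehat Y}$ the summand $\La^{nd}$ is orthogonal to itself and to the image of $j$. It pairs invertibly with a complement of that image in $M_\La$. So the first assertion follows from Lemma \ref{hyp}.

Call $Y$ {\em reduced} if its blocks $Y_{ab}$ vanish for $a<d$. In that case
\begin{equation}\label{minus}
(j^*P_Yj)_-=\sum_{0\leq b\leq d}s^{b-d}Y_{db},
\end{equation}
and the second assertion follows from (\ref{even}).

(b) Congruence by $\left(\begin{smallmatrix}1&0\\Z&1\end{smallmatrix}\right)$, with $Z$ over $R$, has the sole effect on $\widehat Y$ of replacing $Y$ by $Y+G_1^\top Z+Z^\top G_0$. This adds $Z^\top G+sG^*Z$ to $P_Y$, and so leaves $j^*P_Yj$ unchanged.

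Let $Z$ have a single non-zero block $C$, in position $(a,b)$, where $a<d$. The operation subtracts $C$ from $Y_{ab}$ and adds $C^\top$ to $Y_{b,a+1}$. Treating the positions in order of increasing $a+b$, we can make $Y$ reduced. By (\ref{minus}), a reduced $Y$ is determined by $j^*P_Yj$.

(c) Setting $s=1$ shows that $\alpha$ is surjective. Write $M=N\oplus L$ with $N=\ker\alpha$. Then $Y|_L$ is congruent to $V$, and $N$ is orthogonal on both sides to $M$. Since $\alpha j$ is invertible, $M_\La=N_\La\oplus j\La^n$. Hence $G$ maps $N_\La$ isomorphically onto $\La^{nd}$, and Lemma \ref{cancel} applies with $N'=R^{nd}$.

\begin{thm}\label{stable}
Let $V,W$ be square matrices over $R$. Then $V\sim W$ if and only if
$$
P_V\oplus U\cong P_W\oplus U'
$$
for some $s$-hermitian matrices $U,U'$ invertible over $\La$.
\end{thm}

\pf Necessity follows from Lemma \ref{hyp}.

Suppose first that $P_V=g^*P_Wg$ with $g\in\GL_n(\La)$. Multiplying $g$ by a power of $s$, we may assume $g=g_0+g_1s+\dots+g_ds^d$. Put
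$$
\alpha=(1,0,\dots,0),\quad \beta=(g_0,\dots,g_d),\quad Y=\alpha^\top V\alpha,\quad Y'=\beta^\top W\beta.
$$
Then $\alpha j=1$, $\beta j=g$ and $j^*P_Yj=P_V=j^*P_{Y'}j$. Parts (b) and (c) of Lemma \ref{lin} give $V\sim\widehat Y\sim\widehat{Y'}\sim W$.

In general, add the same large number of copies of $\HH$ to $U$ and $U'$. By Lemma \ref{lin}(a) we may then assume $U=P_X$ and $U'=P_{X'}$. The first case and Lemma \ref{unit} give $V\sim V\oplus X\sim W\oplus X'\sim W$.

\section{A complete invariant of S-equivalence}

Fix $u=\pm s^i$. To a $u$-hermitian matrix $P$ of size $n$ we attach the complex $C_P=(\La^n\xrightarrow{P}\La^n)$, placed in degrees 1 and 0. Let $Q$ be a second $u$-hermitian matrix, and let $\Hom(P,Q)$ be the $\La$-module of homotopy classes of chain maps $C_P\to C_Q$.

We record a chain map with components $X$ in degree 1 and $Y^*$ in degree 0 as the pair $(X,Y)$. The condition on such a pair is
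\begin{equation}\label{chain}
QX=Y^*P,\quad\text{or equivalently}\quad PY=X^*Q.
\end{equation}
Composition is given by $(X',Y')(X,Y)=(X'X,YY')$. The null-homotopic pairs are those of the form $(hP,(Qh)^*)$.

By (\ref{chain}), the pair $(X,Y)^\dagger=(Y,X)$ is a chain map $C_Q\to C_P$. If $(X,Y)$ has null-homotopy $h$, then $(Y,X)$ has null-homotopy $u^{-1}h^*$. So $\dagger$ is defined on homotopy classes. It is additive, and
$$
f^{\dagger\dagger}=f,\qquad (f'f)^\dagger=f^\dagger f'^\dagger,\qquad(\lambda f)^\dagger=\bar\lambda f^\dagger\quad(\lambda\in\La).
$$

\begin{defn}
The complexes $C_P$ and $C_Q$ are {\em isometric} if some $f\in\Hom(P,Q)$ satisfies $f^\dagger f=1$ and $ff^\dagger=1$.
\end{defn}

\begin{thm}\label{class}
Let $V,W$ be square matrices over a principal ideal domain, and let $P=P_V$, $Q=P_W$. Then $V\sim W$ if and only if $C_P$ and $C_Q$ are isometric.
\end{thm}

\pf A congruence $g$ gives the isometry $(g,g^{-1})$. If $U$ is invertible then $C_U$ is contractible, so the inclusion $C_P\to C_{P\oplus U}$ is an isometry. Necessity thus follows from Theorem \ref{stable}.

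Conversely, let $(X,Y)$ represent an isometry. There is a matrix $h$ with
\begin{equation}\label{htpy}
1-YX=hP=(Ph)^*.
\end{equation}

{\sc Step I:} We may assume that $h^*=sh$.

Put $w=h-s^{-1}h^*$. Then $w^*=-sw$, and (\ref{htpy}) gives $wP=0$. Hence $Pw^*=0$ and $Pw=0$. By (F1) there is a matrix $\kappa$ whose columns form a basis of $\ker P$, and we may write $w=\kappa w_1$. From $Pw_1^*\kappa^*=0$ we get $Pw_1^*=0$, as the rows of $\kappa^*$ are independent. Thus $w=\kappa w_0\kappa^*$ for a unique $w_0$, and $w_0^*=-sw_0$.

If $r$ is the sum of the terms of $w_0$ of degree $\geq0$, then $w_0=r-s^{-1}r^*$. Replace $h$ by $h-\kappa r\kappa^*$. This preserves (\ref{htpy}), because $P\kappa=0$ and $\kappa^*P=0$, and it makes $w=0$.

{\sc Step II:} Construction of a stable congruence.

By Step I the matrix
$$
U=\begin{pmatrix}Q&Y^*\\sY&-sh\end{pmatrix}
$$
is $s$-hermitian. Equations (\ref{chain}) and (\ref{htpy}) give
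$$
(P\oplus U)\,\iota=\begin{pmatrix}P\\0\\-s\end{pmatrix},\quad\text{where}\quad
\iota=\begin{pmatrix}1\\-X\\P\end{pmatrix}.
$$
In particular $\iota^*(P\oplus U)\iota=P-sP^*=0$. Let $n$ be the size of $P$, and replace the first $n$ basis vectors by the columns of $\iota$. The matrix $P\oplus U$ acquires the shape in Lemma \ref{hyp}, with $G=-s$. Therefore
$$
P\oplus U\cong Q\oplus\HH^n.
$$

It follows that $\coker P\oplus\coker U$ is isomorphic to $\coker Q$. The latter is isomorphic to $\coker P$, since $(X,Y)$ is a homotopy equivalence. A surjective endomorphism of a noetherian module is injective, so $\coker U=0$. Thus $U$ is invertible, and Theorem \ref{stable} gives $V\sim W$.

\medskip

If $P$ is $u$-hermitian and $\det P\neq0$, the {\em Blanchfield pairing} of $P$ is
$$
b_P:\coker P\times\coker P\to\mathrm{Frac}(\La)/\La,\qquad b_P(x,y)=x^*P^{-1}y.
$$

\begin{thm}\label{blanch}
Let $P,Q$ be $u$-hermitian with non-zero determinants. Then $C_P$ and $C_Q$ are isometric if and only if $b_P$ and $b_Q$ are isometric. In particular, if $\det P_V$ and $\det P_W$ are non-zero, then $V\sim W$ if and only if $b_{P_V}$ and $b_{P_W}$ are isometric.
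\end{thm}

\pf Both complexes are free resolutions, so $\Hom(P,Q)=\Hom_\La(\coker P,\coker Q)$. By (\ref{chain}) we have $YQ^{-1}=P^{-1}X^*$, whence $b_Q(fx,y)=b_P(x,f^\dagger y)$. As $b_P$ is non-degenerate, an isomorphism $f$ preserves the pairings exactly when $f^\dagger=f^{-1}$.

\section{The ring $E$ and the homomorphism $E\to B$}\label{ring}

From now on $R=\Z$. We fix $u$-hermitian matrices $P$ and $Q$, of any rank, and put
$$
T=P\oplus Q,\qquad E=\Hom(T,T).
$$
Then $E$ is a $\La$-algebra with involution $\dagger$, finitely generated as a module. The projections onto $C_P$ and $C_Q$ are idempotents $e_1,e_2$ fixed by $\dagger$, with $e_1+e_2=1$. We keep these names for their images under a homomorphism of rings with involution.

\begin{defn}
An {\em isometry} in a ring with involution $B$ that receives such a homomorphism from $E$ is an element $f\in e_2Be_1$ with $f^\dagger f=e_1$ and $ff^\dagger=e_2$.
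\end{defn}

Thus $C_P$ and $C_Q$ are isometric if and only if $E$ contains an isometry.

\subsection{The singular part}

Let the columns of $\kappa$ consist of a basis of $\ker P$ followed by a basis of $\ker Q$. Denote their ranks by $k_1,k_2$, and put $k=k_1+k_2$. If $(X,Y)$ represents $f\in E$, then (\ref{chain}) shows that $X\kappa=\kappa X_0$ and $Y\kappa=\kappa Y_0$. The matrices $X_0,Y_0$ depend only on $f$. We obtain a $\La$-algebra homomorphism
$$
\pi_0:E\to B_0=M_k(\La)\times M_k(\La),\qquad f\mapsto(X_0,Y_0^*).
$$
It respects involutions if we set $(a,b)^\dagger=(b^*,a^*)$.

The first component of $\pi_0$ is the action on $\ker T$. The rows of $\kappa^*$ form a basis of the dual of $\coker T$, and $\kappa^*Y^*=Y_0^*\kappa^*$. So the second component is the action on the double dual of $\coker T$.

\subsection{The regular part}

Let $\pp$ be a prime of $\La$ of height at most 1, with residue field $k(\pp)$. Then $\La_\pp$ is a discrete valuation ring or a field. The torsion submodule of $(\coker T)_\pp$ has the form
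$$
M_\pp=\bigoplus_{j\geq1}(\La_\pp/\pp^j\La_\pp)^{m_j}.
$$
Taking diagonal blocks modulo $\pp$ identifies the quotient of the artinian ring $\End(M_\pp)$ by its radical with
$$
A_\pp=\prod_j M_{m_j}(k(\pp)).
$$
Let $\Sigma$ be the set of $\pp$ with $M_\pp\neq0$. It consists of the primes of height 1 that contain all minors of $T$ of size $\mathrm{rank}\,T$. Hence $\Sigma$ is finite and stable under conjugation.

\begin{lem}\label{local}
The homomorphism $E_\pp\to(B_0)_\pp\times A_\pp$, given by $\pi_0$ and the action on $M_\pp$, is surjective with nilpotent kernel. It is bijective if $\pp\notin\Sigma$.
\end{lem}

\pf Since localization is exact, $E_\pp$ is the ring of homotopy endomorphisms of $(C_T)_\pp$. By the Smith normal form, this complex is the direct sum of
$$
Z_1=(\La_\pp^k\to0),\qquad Z_0=(0\to\La_\pp^k)
$$
and a free resolution $Z$ of $M_\pp$. There are no non-zero chain maps between $Z_0$ and $Z_1$ in either direction, none from $Z_1$ to $Z$, and none from $Z$ to $Z_0$. Therefore $E_\pp$ is a ring of block triangular matrices, with diagonal rings $\End(Z_1)$, $\End(Z_0)$ and $\End(M_\pp)$. The projection onto the first two is the localization of $\pi_0$. Both assertions follow.

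\medskip

The ring $(B_0)_\pp\times A_\pp$ has no non-zero nilpotent ideal. So it is the quotient of $E_\pp$ by its largest nilpotent ideal, and its direct factor $A_\pp$ is its $\La$-torsion submodule. The semilinear anti-isomorphism $\dagger:E_\pp\to E_{\bar\pp}$ respects this description. Consequently $\dagger$ induces an involution on $\prod_{\pp\in\Sigma}A_\pp$, compatible with the map from $E$. Write
$$
\prod_{\pp\in\Sigma}A_\pp=A_1\times\dots\times A_r,
$$
where each $A_i$ is a minimal factor stable under $\dagger$, and let $\pi_i:E\to A_i$ be the resulting maps.

Fix $i\geq1$. Let $K$ be the center of $A_i$, write a bar for the involution of $K$, and let $F$ be its fixed field. Then $F$ is a global field and $A_i\cong M_n(K)$ for some $n$. There are three possibilities.

\medskip

{\sc Case I:} $\dagger$ interchanges two simple factors. Then $K=F\times F$.

{\sc Case II:} $K=k(\pp)$ and $s\neq\bar s$ in $K$. Then $K=F(s)$ is a separable quadratic extension of $F$. Either $K$ is a number field, or $K=\mathbb F_p(s)$ and $F=\mathbb F_p(s+s^{-1})$.

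{\sc Case III:} $K=k(\pp)$ and $s=\bar s$ in $K$. Then $\pp=(s\pm1)$ and $K=F=\Q$.

\medskip

Let $\OO$ be the integral closure in $K$ of the image of $\La$. It is a finitely generated $\La$-module. Since $\La$ is integral over $\Z[s+s^{-1}]$, the ring $\OO_F=\OO\cap F$ is the ring of $\Omega$-integers of $F$, where $\Omega$ consists of the archimedean places and the poles of $s+s^{-1}$. Moreover, $\OO$ is the integral closure of $\OO_F$ in $K$.

Every non-archimedean $v\in\Omega$ splits in $K$. This needs proof only in Case II. There a valuation $w$ above $v$ has $w(\bar s)=-w(s)\neq0$, so $w$ differs from its conjugate.

\begin{notn}
For $1\leq i\leq r$ let $B_i$ be the $\OO$-span of $\pi_i(E)$, where $\OO$ is the ring just attached to $A_i$. It is a subring of $A_i$ stable under $\dagger$. We put
$$
B=B_0\times\dots\times B_r,\qquad\pi=(\pi_0,\dots,\pi_r):E\to B,\qquad N=\ker\pi.
$$
\end{notn}

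\begin{thm}\label{struct}
The cokernel of $\pi$ is finite, and $N^\nu$ is finite for some $\nu\geq1$. The rings $E$ and $B$, their involutions and the map $\pi$ can be computed from $P$ and $Q$.
\end{thm}

\pf As $\OO$ contains the idempotents of $K$, the ring $B_1\times\dots\times B_r$ is the product of its components in the simple factors of the $A_\pp$. Each component is a finitely generated $\La/\pp$-module that spans its factor over $k(\pp)$. Hence the localization of $\pi$ at any prime of height at most 1 is the map of Lemma \ref{local}.

Since $\Sigma$ is finite, $\coker\pi$ and a suitable power $N^\nu$ vanish at all such primes. They are thus finitely generated $\La$-modules supported at maximal ideals. The residue fields of these ideals are finite, so both modules are finite.

The module $E$ is defined by linear equations in $X$ and $Y^*$, so (F5) gives a presentation of it. Bases of $\ker P$ and $\ker Q$ are found by searching for generating sets of sizes $k_1$ and $k_2$. The set $\Sigma$ is found by factoring a greatest common divisor of minors. The maps to the $A_\pp$ are read off from Smith normal forms over the $\La_\pp$. The involution on their product is determined, by semilinearity, by its values on the images of generators of $E$. These images also generate each $B_i$ over $\OO$.

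\section{Lifting isometries from $B$ to $E$}

\begin{notn}
For $\ell\geq1$ let $I_\ell$ be the ideal $(\ell,s^\ell-1)$ of $\La$.
\end{notn}

Each $I_\ell$ has finite index and is stable under conjugation. Every ideal of finite index contains some $I_\ell$.

\begin{defn}
An element $f\in e_2Ee_1$ is an {\em isometry of level $\ell$} if

(1) $f^\dagger f-e_1$ and $ff^\dagger-e_2$ belong to $I_\ell E$, and

(2) the coset $\pi(f)+I_\ell e_2Be_1$ contains an isometry of $B$.
\end{defn}

\begin{thm}\label{lift}
The ring $E$ contains an isometry if and only if it contains an isometry of level $\ell$ for every $\ell\geq1$.
\end{thm}

\pf Only sufficiency needs proof.

{\sc Step I:} Choice of the level.

Let $\La_0=\Z[s+s^{-1}]$. The ring $E$ is a finitely generated $\La_0$-module, and $\dagger$ is $\La_0$-linear. The traces $\lambda+\bar\lambda$, $\lambda\in\La$, form an ideal of $\La_0$. It contains $2$ and $s+s^{-1}$, so it has finite index. By Theorem \ref{struct} there is therefore an ideal $J$ of finite index in $\La_0$ that consists of traces and satisfies
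$$
JB\subseteq\pi(E),\qquad JN^\nu=0.
$$

Let $S_j$ be the $\La_0$-module of elements of $N^j$ fixed by $\dagger$. By the Artin--Rees lemma there is $c\geq1$ such that
\begin{equation}\label{AR}
N\cap J^{a+c}E\subseteq J^aN,\qquad S_j\cap J^{a+c}N^j\subseteq J^{a+1}S_j
\end{equation}
for all $a\geq0$ and $1\leq j\leq\nu$. For $z\in S_j$ we have $(\lambda+\bar\lambda)z=\lambda z+(\lambda z)^\dagger$. Hence
\begin{equation}\label{trace}
x\in S_j\cap J^{a+c}N^j\quad\Longrightarrow\quad x=y+y^\dagger\text{ for some }y\in J^aN^j.
\end{equation}

Put $\mu=\nu c+1$, choose $\ell$ with $I_\ell\subseteq J^{\mu+1}\La$, and let $f$ be an isometry of level $\ell$.

{\sc Step II:} Correction modulo $N$.

We have $I_\ell e_2Be_1\subseteq\pi(J^\mu e_2Ee_1)$. After adding an element of $J^\mu e_2Ee_1$ to $f$, we may thus assume that $\pi(f)$ is an isometry. Then $f^\dagger f-e_1$ and $ff^\dagger-e_2$ lie in $N\cap J^\mu E$, which is contained in $J^{\mu-c}N$ by (\ref{AR}).

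{\sc Step III:} Correction along the powers of $N$.

Suppose that $1\leq j<\nu$ and
\begin{equation}\label{ind}
x=f^\dagger f-e_1\in J^{\mu-jc}N^j,\qquad ff^\dagger-e_2\in JN.
\end{equation}
By (\ref{trace}) we may write $x=y+y^\dagger$ with $y\in J^{\mu-(j+1)c}N^j\subseteq JN$. As $x=e_1xe_1$, we may replace $y$ by $e_1ye_1$. Put $f_1=f(e_1-y)$. Then
$$
f_1^\dagger f_1-e_1=y^\dagger y-y^\dagger x-xy+y^\dagger xy\in J^{\mu-(j+1)c}N^{j+1},
$$
and $f_1\equiv f$ modulo $JN$. So $f_1$ satisfies (\ref{ind}) with $j+1$ in place of $j$.

Step II gives (\ref{ind}) for $j=1$, so we can achieve it for $j=\nu$. Since $JN^\nu=0$, we then have $f^\dagger f=e_1$. It follows that $e_2-ff^\dagger$ is idempotent. It lies in the nilpotent ideal $JN$, so it is zero.

\section{Isometries of $B$ in a congruence class}

Let $K,F,\OO,\OO_F,\Omega$ be as in one of the three cases of section \ref{ring}.

\begin{prop}\label{arith}
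Let $H_1,H_2\in\GL_m(K)$ be hermitian; in Case III we also allow both to be skew-symmetric. Let $g_0\in M_m(K)$ and $0\neq a\in\OO_F$. One can decide, uniformly in all these data, whether there is a matrix $g$ such that
\begin{equation}\label{sys}
g\in g_0+aM_m(\OO),\qquad g^*H_2g=H_1.
\end{equation}
\end{prop}

\pf We may assume $m\geq1$. For $0\neq c\in\OO_F$ we may replace $g,g_0,a,H_1$ by $cg,cg_0,ca,c^2H_1$. We may also multiply $H_1$ and $H_2$ by a common element of $F^\times$. So we assume that $g_0,H_1,H_2$ have entries in $\OO$.

Consider first Case III, where $\OO=\Z$. Equation (\ref{sys}) determines $|\det g|$. By the Hermite normal form, $g=\gamma\rho$, where $\gamma\in\GL_m(\Z)$ and $\rho$ belongs to an explicit finite list. For each $\rho$, use (F2) to decide whether $\gamma^\top H_2\gamma=(\rho^{-1})^\top H_1\rho^{-1}$ has a solution in $\GL_m(\Z)$. If so, find one, say $\gamma_0$, by search. The solutions form the coset $\Gamma\gamma_0$, where $\Gamma$ is the group of integral isometries of $H_2$. By (F2) we can compute generators of $\Gamma$, hence its image modulo $a$. This decides whether $\Gamma\gamma_0\rho$ meets $g_0+aM_m(\Z)$.

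We turn to Cases I and II. We may assume that $H_1$ and $H_2$ have equal signatures at the real places of $F$ that do not split in $K$, for otherwise there is no solution.

Suppose that $\Omega$ consists only of such real places, and that $H_1$ is definite at each of them. Then $\OO$ is the ring of integers of $K$, and (\ref{sys}) bounds every entry of $g$ in every complex embedding. A finite search settles the question.

In all remaining cases some $v\in\Omega$ either splits in $K$, or is a non-split real place at which $H_1$ is indefinite. So the $F$-group $G=\SU(H_1)$ satisfies the hypotheses of (F4) if $m\geq2$. If $m=1$ then $G$ is trivial, and the conclusion of (F4) holds anyway.

{\sc Step I:} A sequence of decidable necessary conditions.

Let
$$
D=\{\delta\in\OO\mid\delta\bar\delta\det H_2=\det H_1\}.
$$
If $\delta\in D$, then $\delta\OO$ is one of the finitely many ideals containing $\det H_1$. By (F5) we can select the principal ones and find generators. For each generator, the condition defining $D$ becomes a linear equation in the finitely generated abelian group $\OO^\times$. Thus $D$ is an explicit finite union of cosets of the group of units of norm 1, for which we can compute generators. In particular, the image of $D$ in any finite quotient of $\OO$ is computable.

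Put $\theta=1$ in Case I and $\theta=(s-\bar s)^2$ in Case II. Let $b=a\theta\det H_1\det H_2$, a non-zero element of $\OO_F$. For $j\geq1$ consider the following condition.

\medskip

$(L_j)$ There exist $g_j\in g_0+aM_m(\OO)$ and $\delta_j\in D$ such that
$$
g_j^*H_2g_j\equiv H_1,\qquad\det g_j\equiv\delta_j\pmod{b^j}.
$$

\noindent Since $\OO/b^j\OO$ is finite and $a$ divides $b$, each $(L_j)$ is decidable. A solution of (\ref{sys}) satisfies all of them. In the next two steps we prove the converse, so assume that every $(L_j)$ holds.

{\sc Step II:} There are local solutions with a common determinant $\delta\in D$.

For a place $v\notin\Omega$ of $F$, let $K_v=K\otimes_FF_v$ and let $\OO_v$ be the closure of $\OO$ in $K_v$. We seek a solution $g_v$ of (\ref{sys}) over $\OO_v$ with $\det g_v=\delta$.

Fix $x\in K^m$ with $x^*H_1x\neq0$. If $\varepsilon$ has norm 1 in $K$ or $K_v$, let $\rho(\varepsilon)$ multiply $x$ by $\varepsilon$ and fix its orthogonal complement. This is an isometry of $H_1$ of determinant $\varepsilon$, and it tends to 1 as $\varepsilon$ does.

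Only finitely many $v\notin\Omega$ divide $b$. By compactness, a subsequence of the $g_j$ converges at each of these places to a solution $g_v$ over $\OO_v$. Along this subsequence $\delta_j$ tends to $\det g_v$. The elements $\delta_j/\det g_v$ have norm 1 and tend to 1. Take $j$ large in the subsequence, put $\delta=\delta_j$, and replace $g_v$ by $g_v\rho(\delta/\det g_v)$. The new matrix still lies in the open set $g_0+aM_m(\OO_v)$, and it has determinant $\delta$.

If $v\notin\Omega$ does not divide $b$, then $v$ is unramified in $K$, the elements $a$ and $\delta$ are units at $v$, and $H_1,H_2\in\GL_m(\OO_v)$. A unimodular hermitian matrix over a split or unramified quadratic extension of the integers of $F_v$ is congruent to the identity. So there is a solution $g_v\in\GL_m(\OO_v)$. Multiplying one vector of an orthonormal basis by a unit of norm 1, we arrange that $\det g_v=\delta$.

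{\sc Step III:} There is a global solution.

We claim that $\gamma^*H_2\gamma=H_1$ for some $\gamma\in\GL_m(K)$. In Case I all non-degenerate hermitian forms of a given rank are equivalent. In Case II the determinants differ by the norm $\delta\bar\delta$, so (F3) applies if $K$ is a number field. If $F=\mathbb F_p(s+s^{-1})$, then $F$ is a $C_2$ field, so every hermitian form of rank at least 3 is isotropic. Hence every non-degenerate hermitian form of rank at least 2 represents 1, and the rank and the determinant modulo norms again classify. This proves the claim.

Replacing $\gamma$ by $\gamma\rho(\delta/\det\gamma)$, we may assume $\det\gamma=\delta$. For $v\notin\Omega$ the set
$$
\{h\in G(F_v)\mid\gamma h\in g_0+aM_m(\OO_v)\}
$$
is open and contains $\gamma^{-1}g_v$. For almost all $v$ it equals $G(F_v)\cap M_m(\OO_v)$. By (F4), some $h\in G(F)$ lies in all these sets. Then $g=\gamma h$ satisfies (\ref{sys}).

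{\sc Step IV:} The algorithm.

Search alternately for a solution of (\ref{sys}) and for an index $j$ at which $(L_j)$ fails. Exactly one of the two searches succeeds.

\begin{thm}\label{coset}
Given $\ell\geq1$ and $z\in e_2Be_1$, one can decide whether $z+I_\ell e_2Be_1$ contains an isometry.
\end{thm}

\pf We treat the factors of $B$ separately.

The ring $B_0$ contains no isometry unless $k_1=k_2$. In that case its isometries are the pairs $(g,(g^*)^{-1})$ with $g\in\GL_{k_1}(\La)$. The group $\SL_{k_1}(\La/I_\ell)$ is generated by elementary matrices, because $\La/I_\ell$ is finite. So a pair $(a,b)$ is congruent to an isometry if and only if
$$
b^*a\equiv1\quad\text{and}\quad\det a\equiv\pm s^j\pmod{I_\ell}
$$
for some $0\leq j<\ell$.

Now let $i\geq1$ and identify $A_i$ with $M_n(K)$. Its involution is the adjoint involution of a non-degenerate form on $K^n$, which is hermitian or, in Case III, possibly skew-symmetric. Such a form can be found by search. The decomposition $K^n=e_1K^n\oplus e_2K^n$ is orthogonal. Both summands are free over $K$; in Case I this is because $e_1$ and $e_2$ are fixed by $\dagger$.

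If their ranks differ, there is no isometry. Otherwise choose bases, with Gram matrices $H_1,H_2\in\GL_m(K)$. Then $e_2A_ie_1=M_m(K)$, and its isometries are the solutions of $g^*H_2g=H_1$.

The ideal $I_\ell$ lies in no prime of height 1. Hence $I_\ell e_2B_ie_1$ is a finitely generated $\OO$-module that spans $M_m(K)$. It therefore contains $aM_m(\OO)$ with finite index, for some computable $0\neq a\in\OO_F$. Our coset is a finite union of cosets of $aM_m(\OO)$, and Proposition \ref{arith} applies to each.

\section{The decision procedure and its consequences}

\begin{thm}\label{iso}
There is an algorithm that decides, for any two $u$-hermitian matrices $P,Q$ over $\Z[s,s^{-1}]$, whether $C_P$ and $C_Q$ are isometric. If $\det P\det Q\neq0$, it decides whether $b_P$ and $b_Q$ are isometric.
\end{thm}

\pf Compute $E$, $B$ and $\pi$ as in Theorem \ref{struct}. Whether $f$ is an isometry of level $\ell$ depends only on its class in the finite module $e_2Ee_1/I_\ell e_2Ee_1$. For each class, condition (1) is decided by (F5) and condition (2) by Theorem \ref{coset}. So we can decide whether an isometry of level $\ell$ exists.

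Now search alternately for an isometry in $E$, and for an $\ell$ admitting no isometry of level $\ell$. By Theorem \ref{lift}, exactly one search succeeds. The last assertion follows from Theorem \ref{blanch}.

\begin{thm}\label{main}
There is an algorithm that decides whether two square integer matrices are S-equivalent. If they are, it produces a chain of congruences, enlargements and inverse enlargements joining them.
\end{thm}

\pf Combine Theorems \ref{class} and \ref{iso}. Once a chain is known to exist, it is found by enumeration.

\medskip

A {\em $(2q-1)$-knot} is a smooth oriented submanifold of $S^{2q+1}$ homeomorphic to $S^{2q-1}$. It is {\em simple} if its complement has the homotopy groups of a circle in degrees less than $q$.

\begin{thm}\label{top}
The following problems are algorithmically solvable.

(a) Given diagrams of two oriented links in $S^3$, decide whether their Seifert matrices are S-equivalent.

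(b) Given diagrams of two oriented knots in $S^3$, decide whether their Blanchfield pairings are isometric, or equivalently whether the knots are related by doubled-delta moves.

(c) Given Seifert matrices of two simple $(2q-1)$-knots, where $q\geq2$, decide whether the knots are isotopic.
\end{thm}

\pf A Seifert matrix can be computed from a diagram, so (a) follows from Theorem \ref{main}. Each condition in (b) is equivalent to S-equivalence of the Seifert matrices, by \cite{Tr} and \cite{NS} respectively. For $q\geq2$, two simple $(2q-1)$-knots are isotopic if and only if their Seifert matrices are S-equivalent \cite[Theorems 1 and 3]{Le}. This gives (c).

\begin{note}
We obtain no explicit bound on the running time. Part (a) concerns the classical relation generated by (\ref{enl}); the finer strong S-equivalence of ordered links \cite{Ge} is not treated here.
\end{note}

\end{document}
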